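\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\BL}{{\rm BMO}_L}
\newcommand{\BMO}{{\rm BMO}}
\newcommand{\M}{\mathcal M}
\newcommand{\B}{\mathcal B}
\newcommand{\Car}{\mathcal C}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A short proof of the Garnett--Jones theorem on $\BL$]
{A short proof of the Garnett--Jones theorem on BMO spaces associated with operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a nonnegative self-adjoint operator with a Gaussian heat kernel bound on a doubling metric measure space $X$. Chen, Duong, Li, Song and Yan showed that the distance from $f\in\BL(X)$ to $L^\infty(X)$ is comparable to the best exponent in the John--Nirenberg inequality for $f$. We give a short proof of their theorem. Going down through the scales, we shrink the function by a factor of about $1-C/p$ wherever its local $L^p$ mean is too large. Each correction lowers the integral of the $p$-th power, so the corrections satisfy a Carleson condition by telescoping. The proof uses no dyadic cubes, no randomization and no Hardy space theory. The same construction gives Carleson's representation of compactly supported $\BL$ functions.
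\end{abstract}

\maketitle

\section{Introduction}

\noindent{\bf 1.1. Background.}\ 
By the theorem of John and Nirenberg \cite{JN}, each $f\in\BMO(\R^n)$ admits an $\eps>0$ such that, for all large $\lambda$ and all balls $B$,
\[
|\{x\in B:|f(x)-f_B|>\lambda\}|\le e^{-\lambda/\eps}|B|,
\]
where $f_B$ is the mean of $f$ on $B$. Garnett and Jones \cite{GJ1} found that the infimum of such $\eps$ is comparable to the $\BMO$ distance from $f$ to $L^\infty$. Their theorem has since been proved by Brownian motion \cite{V} and by averaging over dyadic grids \cite{GJ2}. It also follows quickly from the factorization of $A_2$ weights \cite{CJR} and the description of $A_1$ weights in \cite{CR}. Uchiyama \cite{U} gave a related construction of partitions of unity with small $\BMO$ norm. Recent analogues concern rectangles \cite{NS} and the Bloch space \cite{HZ}.

This article is about the version for the spaces $\BL$ of Duong and Yan \cite{DY}, in which a semigroup takes the place of the mean $f_B$. That version is due to Chen, Duong, Li, Song and Yan \cite{CDLSY}. The semigroup need not be positive or preserve constants, and its kernel need not be continuous, so the classical proofs do not apply directly.

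\medskip

\noindent{\bf 1.2. Main results.}\ 
Let $(X,d)$ be a metric space with a Borel measure $\mu$ that is finite and positive on balls. Balls are open and come with a given centre and radius $r_B$. We assume that
\begin{equation}\label{doubling}
\mu(2B)\le D\mu(B)\quad\text{for every ball }B.
\end{equation}
Equivalently, $\mu(\lambda B)\le C\lambda^n\mu(B)$ for some $C,n$ and all $\lambda\ge1$. The hypotheses on the operator are:
\begin{enumerate}
\item[\bf(H1)] $L$ is nonnegative and self-adjoint on $L^2(X)$;
\item[\bf(H2)] for $t>0$, the operator $P_t:=e^{-tL}$ has a measurable kernel with
\[
|h_t(x,y)|\le\frac{C}{\mu(B(x,\sqrt t))}\exp\Big(-\frac{d(x,y)^2}{ct}\Big),\qquad x,y\in X.
\]
\end{enumerate}
We call a constant \emph{structural} if it depends only on the constants in \eqref{doubling} and {\bf(H2)}. The letter $C$ always denotes a structural constant.

Fix $x_0\in X$, and let $\M$ be the union over $N>0$ of the spaces $L^1((1+d(x_0,\cdot))^{-N}d\mu)$. By doubling, this is the class $\M$ of \cite{CDLSY}. The space $\BL(X)$ consists of the $f\in\M$ for which
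\[
\|f\|_{\BL}:=\sup_B\frac1{\mu(B)}\int_B|f-P_{r_B^2}f|\,d\mu<\infty .
\]
Let $\eps_L(f)$ be the infimum of those $\eps>0$ for which there is a $\lambda_0\ge0$ with
\begin{equation}\label{tail}
\mu(\{x\in B:|f(x)-P_{r_B^2}f(x)|>\lambda\})\le e^{-\lambda/\eps}\mu(B)
\quad\text{for all $B$ and all }\lambda>\lambda_0 .
\end{equation}
Our purpose is to give a simple proof of the following result, which combines Theorems 1.1 and 5.1 of \cite{CDLSY}.

\begin{theorem}\label{main}
Assume {\bf(H1)} and {\bf(H2)}. There are structural constants $c_1,c_2>0$ such that every $f\in\BL(X)$ satisfies
\begin{equation}\label{GJ}
c_1\eps_L(f)\le\inf_{g\in L^\infty}\|f-g\|_{\BL}\le c_2\eps_L(f).
\end{equation}
More precisely, if \eqref{tail} holds, then there is a $g$ with $\|g\|_\infty\le C\lambda_0$ and $\|f-g\|_{\BL}\le C\eps$.
\end{theorem}

As in \cite{CDLSY}, the left inequality is an immediate consequence of the John--Nirenberg inequality of Duong and Yan \cite[Theorem 3.1]{DY}. It says that there is a structural $c_0>0$ such that
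\begin{equation}\label{JN}
\mu(\{x\in B:|u(x)-P_{r_B^2}u(x)|>\lambda\})\le C\exp\big(-c_0\lambda/\|u\|_{\BL}\big)\,\mu(B)
\end{equation}
for all $u\in\BL(X)$, all balls $B$ and all $\lambda>0$. This is the only result on $\BL$ that we quote. The substance of the theorem is the right inequality, and our proof of it does not use \eqref{JN}.

The construction also yields the application given in \cite[Theorem 1.2]{CDLSY}, which extends a theorem of Carleson \cite{C}. For a measure $\sigma$ on $X\times(0,\infty)$, not necessarily positive, write $\|\sigma\|_{\Car}=\sup_B|\sigma|(B\times(0,r_B))/\mu(B)$.

\begin{theorem}\label{balayage}
Assume {\bf(H1)} and {\bf(H2)}, and let $f\in\BL(X)$ vanish outside a ball. Then there are a bounded function $g$ and a finite measure $\sigma$ such that
\[
f(x)=g(x)+\int_{X\times(0,\infty)}h_{t^2}(x,y)\,d\sigma(y,t)\quad\text{for a.e. }x
\]
and $\|g\|_\infty+\|\sigma\|_{\Car}\le C\big(\|f\|_{\BL}+\|f\|_{L^1}/\mu(X)\big)$.
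\end{theorem}

The last term vanishes when $\mu(X)=\infty$. It does not appear in \cite{CDLSY}, but it is needed when $\mu(X)<\infty$, as $f=1$ shows for the Laplacian on the circle.

\medskip

\noindent{\bf 1.3. Comments on the method of proof.}\ 
The proof in \cite{CDLSY}, the only earlier one that we know, follows the plan of \cite{GJ2}. It makes a stopping time decomposition on dyadic cubes, inserts intermediate generations of cubes to reduce the jumps, and averages over random dyadic lattices. The average is then estimated through the duality between $H^1_L$ and $\BL$, the decomposition of $H^1_L$ into bounded atoms, a multiplier theorem on $H^1_L$, and Gaussian bounds for $\partial_th_t$.

We replace all of this by one recursion,
\[
F_k=F_{k-1}-\theta\,\psi_k\,A_{r_k}F_{k-1},\qquad r_k=2^{-k}r_0,\qquad \theta\approx1/p .
\]
Here $A_r$ is an average of the semigroup at scale $r$, and $\psi_k$ is a Lipschitz cutoff to the region where $|F_{k-1}|^p$ has large mean at scale $r_k$. Halving the radius increases an $L^p$ mean by a factor of at most $D^{1/p}=1+O(1/p)$. A correction of relative size $O(1/p)$ therefore keeps these means bounded, and the limit of the $F_k$ is the bounded function that we seek. A single pointwise inequality, \eqref{key} below, gives both this bound and the Carleson condition for the corrections.

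Several ingredients are borrowed. Correcting a function scale by scale, with Lipschitz bumps placed where a constraint fails, is the scheme of Uchiyama \cite{U}; it was carried over to doubling spaces in \cite{KKMS}. Averaging a semigroup in time to gain regularity is a standard device. So is the separation of coarse and fine scales in Section 5 (see \cite{GJ2}), and a weak-$*$ limit also removes the top scale in \cite{CDLSY}. The iteration in Section 6 follows \cite{C,GJ2,CDLSY}. What we believe to be new is the damping rule above, together with the $L^p$ estimate that controls it.

Section 2 contains two elementary lemmas. Theorem~\ref{main} is proved in Sections 3--5, and Theorem~\ref{balayage} in Section 6. Section 7 collects three remarks.

\section{Local norms and averages of the semigroup}

By {\bf(H2)} and doubling, the integral operators $P_t$ are bounded on each of the weighted $L^1$ spaces that make up $\M$, uniformly for bounded $t$. For large $N$, the space $L^2(X)$ embeds continuously and densely in the weighted space. Hence $(P_t)$ is a strongly continuous semigroup there, and we may define on $\M$ the operators
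\[
A_r:=\frac1{r^2}\int_{r^2}^{2r^2}P_t\,dt,\qquad r>0 .
\]
For $1\le p<\infty$ put
\[
\|u\|_{p,r}:=\sup_{B:\,r_B=r}\Big(\frac1{\mu(B)}\int_B|u|^p\,d\mu\Big)^{1/p},
\qquad
\|f\|_{*,p}:=\sup_{r>0}\|f-P_{r^2}f\|_{p,r}.
\]
Thus $\|u\|_{1,r}\le\|u\|_{p,r}\le\|u\|_\infty$ and $\|f\|_{\BL}=\|f\|_{*,1}\le\|f\|_{*,p}$. We stress that structural constants do not depend on $p$. We shall use {\bf(H2)} in the form
\begin{equation}\label{G}
\Big(1+\frac{d(x,y)}r\Big)|h_{r^2}(x,y)|\le CG_r(x,y),\qquad
G_r(x,y):=\frac{e^{-d(x,y)/r}}{\mu(B(x,r))}.
\end{equation}

\begin{lemma}
For $1\le p<\infty$, $r>0$ and $x\in X$,
\begin{gather}
\|u\|_{p,R}^p\le D^2\|u\|_{p,r}^p\qquad\text{if }R\ge r/2,\label{scales}\\
\int_X\Big(1+\frac{d(x,y)}{\sqrt t}\Big)|h_t(x,y)|\,|u(y)|\,d\mu(y)\le C\|u\|_{1,r}\qquad\text{if }t\ge r^2,\label{kernel}\\
\|f-A_rf\|_{p,r}\le D^2\|f\|_{*,p}.\label{osc}
\end{gather}
\end{lemma}

\begin{proof}
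Let $\{x_i\}$ be a maximal $r$-separated subset of a ball $B$ of radius $R$. The balls $B(x_i,r)$ cover $B$, and the balls $B(x_i,r/2)$ are disjoint and lie in $2B$. So $\sum_i\mu(B(x_i,r))\le D^2\mu(B)$, which gives \eqref{scales}. Splitting $X$ into annuli about $x$ and using \eqref{G}, we bound the integral in \eqref{kernel} by
$C\sum_{j\ge0}e^{-2^{j-1}}D^j\|u\|_{1,2^j\sqrt t}$; now apply \eqref{scales}. Finally, \eqref{scales} gives $\|f-P_tf\|_{p,r}\le D^2\|f\|_{*,p}$ for $r^2\le t\le2r^2$, and averaging in $t$ gives \eqref{osc}.
\end{proof}

In particular, $\|P_{r^2}u\|_\infty+\|A_ru\|_\infty\le C\|u\|_{1,r}$. The next lemma is all the smoothness that we need.

\begin{lemma}
Let $u\in\M$ and $0<s\le r^2$, and let $\psi:X\to[0,1]$ be $(1/r)$-Lipschitz. Then
\begin{align}
\|(I-P_s)A_ru\|_\infty&\le C\frac s{r^2}\,\|u-P_{r^2}u\|_{1,r},\label{smooth}\\
\|(I-P_s)(\psi A_ru)\|_\infty&\le C\frac{\sqrt s}r\,\|u\|_{1,r}.\label{cutoff}
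\end{align}
\end{lemma}

\begin{proof}
The semigroup law gives
\[
(I-P_s)A_ru=\frac1{r^2}\int_{r^2}^{r^2+s}P_t(u-P_{r^2}u)\,dt,
\]
so \eqref{smooth} follows from \eqref{kernel}. With $v=A_ru$ we have
\[
(I-P_s)(\psi v)(x)=\psi(x)(I-P_s)v(x)+\int_Xh_s(x,y)\big(\psi(x)-\psi(y)\big)v(y)\,d\mu(y).
\]
By \eqref{smooth}, the first term has modulus at most $Csr^{-2}\|u\|_{1,r}$. By \eqref{kernel} at scale $\sqrt s$, the second has modulus at most $C\sqrt s\,r^{-1}\|v\|_\infty\le C\sqrt s\,r^{-1}\|u\|_{1,r}$.
\end{proof}

\section{Proof of Theorem~\ref{main}: step one}

In this section we set up the recursion and show that it keeps the local $L^p$ means bounded. Let $\delta\in(0,1]$ be a structural constant, to be fixed in Proposition~\ref{prop1}. Throughout Sections 3 and 4 we assume that $f\in\M$ and
\begin{equation}\label{standing}
p\ge p_0:=\frac{2\log(2D)}\delta,\qquad \|f\|_{*,p}\le\delta .
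\end{equation}
Set $\theta=2\log(2D)/p$, so that $\theta\le\delta$. Fix $r_0>0$, put $r_k=2^{-k}r_0$, and start from $F_0=f-A_{r_0}f$.

Given $F_{k-1}$, call a ball $B$ of radius $r_k$ \emph{heavy} if
\[
\int_B|F_{k-1}|^p\,d\mu>\mu(B).
\]
Let $\B_k$ be a maximal disjoint family of heavy balls (it is countable), and let $Z_k$ be the set of their centres. Define
\[
\psi_k(x)=\min\Big\{1,\Big(4-\frac{d(x,Z_k)}{r_k}\Big)_+\Big\},\qquad
U_k=\{\psi_k>0\}=\bigcup_{B\in\B_k}4B,
\]
with $\psi_k=0$ if there is no heavy ball. The function $\psi_k$ is $(1/r_k)$-Lipschitz. Every heavy ball meets some $B\in\B_k$ and so lies in $3B$. Hence $\psi_k=1$ on every heavy ball. Now put
\[
H_k=\theta\psi_kA_{r_k}F_{k-1},\qquad F_k=F_{k-1}-H_k,\qquad R_k=F_{k-1}-A_{r_k}F_{k-1}.
\]

Since $F_k=(1-\theta\psi_k)F_{k-1}+\theta\psi_kR_k$, we have
\[
|F_k|\le(1-\theta\psi_k/2)\max\{|F_{k-1}|,|2R_k|\}.
\]
Moreover $(1-\theta\psi_k/2)^p\le e^{-p\theta\psi_k/2}=(2D)^{-\psi_k}$, and $F_k=F_{k-1}$ outside $U_k$. Therefore
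\begin{equation}\label{key}
|F_k|^p\le(2D)^{-\psi_k}|F_{k-1}|^p+\chi_{U_k}|2R_k|^p .
\end{equation}

\begin{proposition}\label{prop1}
There is a structural $\delta\in(0,1]$ such that, under \eqref{standing},
\begin{equation}\label{inv}
\|F_k\|_{p,r_k}^p\le2\qquad\text{for all }k\ge0,
\end{equation}
and, for all $k\ge1$,
\begin{gather}
|H_k|\le C\theta\psi_k,\qquad \|(I-P_s)H_k\|_\infty\le C\theta\frac{\sqrt s}{r_k}\quad\text{for }0<s\le r_k^2,\label{H}\\
\int_{4B}|2R_k|^p\,d\mu\le\frac{\mu(B)}4\quad\text{for every ball $B$ of radius }r_k.\label{R}
\end{gather}
\end{proposition}

\begin{proof}
If $\delta\le D^{-2}$, then \eqref{inv} holds for $k=0$ by \eqref{osc}. Let $k\ge1$, and suppose that \eqref{inv} holds for all smaller indices. By doubling,
\begin{equation}\label{half}
\|F_{j-1}\|_{p,r_j}^p\le2D,\qquad 1\le j\le k.
\end{equation}
In particular $\|F_{j-1}\|_{1,r_j}\le2D$. So \eqref{kernel} and \eqref{cutoff} give \eqref{H} for $H_1,\dots,H_k$, with a constant that does not depend on $\delta$ or $k$.

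Next,
\[
R_k=(I-A_{r_k})f-(I-A_{r_k})A_{r_0}f-\sum_{1\le j<k}(I-A_{r_k})H_j,
\]
and $I-A_{r_k}$ is an average of operators $I-P_s$ with $s\le2r_k^2\le r_{k-1}^2$. Applying \eqref{osc}, \eqref{smooth} and \eqref{H} to the three terms, we obtain
\[
\|R_k\|_{p,r_k}\le D^2\delta+C\delta+C\theta\sum_{1\le j<k}\frac{r_k}{r_j}\le C_1\delta,
\]
where $C_1\ge1$ is structural and does not depend on $\delta$ or $k$. We fix $\delta=(8C_1D^4)^{-1}$. Then \eqref{scales} gives, for a ball $B$ of radius $r_k$,
\[
\int_{4B}|2R_k|^p\,d\mu\le D^2(2C_1\delta)^p\mu(4B)\le D^4(4D^4)^{-p}\mu(B)\le\frac{\mu(B)}4,
\]
which is \eqref{R}.

Finally, every ball $B$ of radius $r_k$ satisfies
\[
\int_B(2D)^{-\psi_k}|F_{k-1}|^p\,d\mu\le\mu(B).
\]
This is clear if $B$ is not heavy. If $B$ is heavy, it follows from \eqref{half}, because $\psi_k=1$ on $B$. Integrating \eqref{key} over $B$ and using \eqref{R}, we get \eqref{inv} for the index $k$.
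\end{proof}

\section{Proof of Theorem~\ref{main}: step two}

We now use \eqref{key} a second time, to show that the sets $U_k$ satisfy a Carleson condition. From here on, sums in $k$ run over $k\ge1$.

\begin{proposition}\label{prop2}
Under \eqref{standing},
\begin{equation}\label{packing}
\Big\|\sum_{r_k\le\rho}\chi_{U_k}\Big\|_{1,\rho}\le C\qquad\text{for every }\rho>0.
\end{equation}
Moreover, almost everywhere,
\begin{equation}\label{decomp}
f=A_{r_0}f+g+\sum_kH_k,\qquad\text{where }\|g\|_\infty\le2D^2 .
\end{equation}
\end{proposition}

\begin{proof}
Fix $z\in X$ and $\rho>0$, and put
\[
\Omega_k=B(z,\rho+5r_k),\qquad e_k=\int_{\Omega_k}|F_k|^p\,d\mu .
\]
By \eqref{inv} and \eqref{scales}, $e_k\le2D^2\mu(\Omega_k)$. Let $\B_k'$ consist of those $B\in\B_k$ for which $4B$ meets $\Omega_k$. These balls lie in $B(z,\rho+10r_k)=\Omega_{k-1}$. They are disjoint and heavy, and $(2D)^{-\psi_k}\le1/2$ on each of them. Hence \eqref{key} and \eqref{R} give
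\begin{align*}
e_k&\le\int_{\Omega_{k-1}}(2D)^{-\psi_k}|F_{k-1}|^p\,d\mu+\sum_{B\in\B_k'}\int_{4B}|2R_k|^p\,d\mu\\
&\le e_{k-1}-\frac12\sum_{B\in\B_k'}\mu(B)+\frac14\sum_{B\in\B_k'}\mu(B).
\end{align*}
It follows that
\[
\mu(U_k\cap B(z,\rho))\le\sum_{B\in\B_k'}\mu(4B)\le4D^2(e_{k-1}-e_k).
\]
Let $m\ge1$ be the first index with $r_m\le\rho$. Then $\Omega_{m-1}\subset B(z,11\rho)$, so
\[
\sum_{k\ge m}\mu(U_k\cap B(z,\rho))\le4D^2e_{m-1}\le C\mu(B(z,\rho)).
\]
This proves \eqref{packing}.

In particular, almost every point lies in only finitely many $U_k$. Thus $g=\lim_kF_k$ exists almost everywhere, and the identity in \eqref{decomp} holds. By \eqref{inv}, \eqref{scales} and Fatou's lemma, the mean of $|g|^p$ over every ball is at most $2D^2$. Lebesgue's differentiation theorem gives $\|g\|_\infty\le(2D^2)^{1/p}\le2D^2$.
\end{proof}

\section{Proof of Theorem~\ref{main}: step three}

It remains to add up the corrections and let $r_0\to\infty$. This gives the following estimate, of which Theorem~\ref{main} is a direct consequence.

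\begin{theorem}\label{Lp}
Assume {\bf(H1)} and {\bf(H2)}. If $1\le p<\infty$, $f\in\M$ and $\|f\|_{*,p}<\infty$, then there is a function $g$ with
\[
\|g\|_\infty\le C\|f\|_{*,p}\qquad\text{and}\qquad\|f-g\|_{\BL}\le\frac Cp\,\|f\|_{*,p}.
\]
\end{theorem}

\begin{proof}
If $p<p_0$ or $\|f\|_{*,p}=0$, take $g=0$. Otherwise normalize $f$ so that $\|f\|_{*,p}=\delta$; then \eqref{standing} holds. For $\rho>0$, \eqref{kernel} gives
\begin{equation}\label{split}
\Big\|(I-P_{\rho^2})\sum_kH_k\Big\|_{1,\rho}
\le C\Big\|\sum_{r_k\le\rho}|H_k|\Big\|_{1,\rho}+\sum_{r_k>\rho}\|(I-P_{\rho^2})H_k\|_\infty .
\end{equation}
By \eqref{H} and \eqref{packing}, the right side is at most $C\theta+C\theta\sum_{r_k>\rho}\rho/r_k\le C\theta$. Let $g_j$ be the bounded function in \eqref{decomp} for the choice $r_0=j$. Estimating the term $A_jf$ by \eqref{smooth}, we find that
\[
\|(I-P_{\rho^2})(f-g_j)\|_{1,\rho}\le C\theta+C\rho^2/j^2\qquad\text{for }j\ge\rho .
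\]

Let $g$ be a weak-$*$ cluster point of $(g_j)$ in $L^\infty(X)$, so that $\|g\|_\infty\le2D^2$. Take a ball $B$ of radius $\rho$ and a function $\varphi$ with $|\varphi|\le\chi_B/\mu(B)$. By \eqref{kernel} and Fubini's theorem, the functional $u\mapsto\int\varphi\,(I-P_{\rho^2})u\,d\mu$ on $L^\infty(X)$ is integration against an $L^1$ function. Hence
\[
\Big|\int_X\varphi\,(I-P_{\rho^2})(f-g)\,d\mu\Big|\le C\theta .
\]
Taking the supremum over $\varphi$ and $B$ gives $\|f-g\|_{\BL}\le C\theta\le C/p$. Since $\delta$ is structural, this proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that \eqref{tail} holds. For every integer $p\ge1$,
\[
\|f\|_{*,p}^p\le\lambda_0^p+\int_0^\infty p\lambda^{p-1}e^{-\lambda/\eps}\,d\lambda=\lambda_0^p+p!\,\eps^p,
\]
and therefore
\begin{equation}\label{moments}
\|f\|_{*,p}\le\lambda_0+p\eps .
\end{equation}
If $\lambda_0\le\eps$, then $\|f\|_{\BL}\le2\eps$ and we take $g=0$. Otherwise let $p=\lceil\lambda_0/\eps\rceil$. Then $\|f\|_{*,p}\le\min\{3\lambda_0,2p\eps\}$, and Theorem~\ref{Lp} provides $g$ with $\|g\|_\infty\le C\lambda_0$ and $\|f-g\|_{\BL}\le C\eps$. Taking the infimum over $\eps$ gives the right inequality in \eqref{GJ}.

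For the left inequality, let $g\in L^\infty(X)$. Since $\|(I-P_t)g\|_\infty\le C\|g\|_\infty$, the set in \eqref{tail} is contained, up to a null set, in
\[
\{x\in B:|(I-P_{r_B^2})(f-g)(x)|>\lambda-C\|g\|_\infty\}.
\]
By \eqref{JN} applied to $f-g$, condition \eqref{tail} holds for every $\eps>\|f-g\|_{\BL}/c_0$, with a suitable $\lambda_0$. Thus $c_0\eps_L(f)\le\|f-g\|_{\BL}$.
\end{proof}

\section{Proof of Theorem~\ref{balayage}}

Write $S\sigma(x)=\int h_{t^2}(x,y)\,d\sigma(y,t)$. We shall replace each $H_k$ in \eqref{decomp} by $P_{\eta^2r_k^2}H_k$, with $\eta$ small, and iterate on the error. By \eqref{G} and the next lemma, all the integrals $S\sigma$ below converge absolutely almost everywhere.

\begin{lemma}\label{sweep}
If $\nu$ is a positive measure carried by $X\times(0,\rho]$, then
\[
\Big\|\int G_t(\cdot,y)\,d\nu(y,t)\Big\|_{1,\rho}\le C\|\nu\|_{\Car}.
\]
\end{lemma}

\begin{proof}
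Let $B$ have radius $\rho$. Doubling gives $\int G_t(x,y)\,d\mu(x)\le C$. So the part with $y\in2B$ has integral over $B$ at most $C\nu(2B\times(0,\rho])\le C\|\nu\|_{\Car}\mu(B)$. If $x\in B$ and $y\notin2B$, then $t\le\rho\le d(x,y)$, whence
\[
G_t(x,y)\le C(\rho/t)^ne^{-\rho/(2t)}G_{2\rho}(x,y)\le CG_{2\rho}(x,y).
\]
Summing over annuli about $x$ gives $\int G_{2\rho}(x,y)\,d\nu(y,t)\le C\|\nu\|_{\Car}$.
\end{proof}

Fix $r_0>0$ and put $N(u)=\|u\|_{\BL}+\|u\|_{1,r_0}$. Given $0<\eta<1/2$, let $\mu_k$ be the copy of $\mu$ on the slice $X\times\{\eta r_k\}$.

\begin{lemma}\label{onestep}
There is a structural $\eta$ such that every $u$ with $N(u)<\infty$ can be written as $u=b+S\sigma+\tilde u$, where $\sigma=\sum_kv_k\mu_k$ and
\[
\|b\|_\infty+\sup_k\|v_k\|_\infty+\|\sigma\|_{\Car}\le CN(u),\qquad N(\tilde u)\le\tfrac12N(u).
\]
\end{lemma}

\begin{proof}
By \eqref{JN}, $\|u\|_{*,p_0}\le CN(u)$. By homogeneity we may assume that $N(u)$ equals a structural constant so small that $\|u\|_{*,p_0}\le\delta$. Proposition~\ref{prop2} with $p=p_0$ gives $u=b+\sum_kH_k$, where $b=A_{r_0}u+g$ and $\|b\|_\infty\le C$. Put
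\[
v_k=H_k,\qquad E_k=(I-P_{\eta^2r_k^2})H_k,\qquad\tilde u=\sum_kE_k,\qquad\nu=\sum_k\chi_{U_k}\mu_k .
\]
Then $u=b+S\sigma+\tilde u$ and $|\sigma|\le C\nu$. For each $\rho$, at most $C\log(1/\eta)$ indices satisfy $\rho<r_k<\rho/\eta$. So \eqref{packing} gives $\|\nu\|_{\Car}\le C\log(1/\eta)$.

By \eqref{H}, $\|v_k\|_\infty\le C$ and $\|E_k\|_\infty\le C\eta$. If $x\notin U_k$, then $H_k(x)=0$ and $|H_k(y)|\le C\psi_k(y)\le C\chi_{U_k}(y)d(x,y)/r_k$. Together with \eqref{G}, these bounds show that for almost every $x\in X$,
\[
|E_k(x)|\le C\eta\Big(\chi_{U_k}(x)+\int_{U_k}G_{\eta r_k}(x,y)\,d\mu(y)\Big).
\]
By \eqref{packing} and Lemma~\ref{sweep}, it follows that
\[
\Big\|\sum_{r_k\le\rho}|E_k|\Big\|_{1,\rho}\le C\eta\log(1/\eta)\qquad\text{for every }\rho>0.
\]
The case $\rho=r_0$ bounds $\|\tilde u\|_{1,r_0}$. Since the operators $P_t$ commute and are uniformly bounded on $L^\infty$, \eqref{H} also gives
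\[
\sum_{r_k>\rho}\|(I-P_{\rho^2})E_k\|_\infty\le C\sum_{r_k>\rho}\min\{\eta,\rho/r_k\}\le C\eta\log(1/\eta).
\]
Using \eqref{split} with $E_k$ in place of $H_k$, we conclude that $N(\tilde u)\le C\eta\log(1/\eta)$. This is at most $N(u)/2$ for a small structural $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{balayage}]
Let $M=\|f\|_{\BL}+\|f\|_{L^1}/\mu(X)$, and let $r_0$ be so large that $f$ vanishes outside $B_0=B(x_0,r_0)$. If a ball $B$ of radius $r_0$ meets $B_0$, then $B_0\subset3B$. Hence
\[
\|f\|_{1,r_0}\le D^2\|f\|_{L^1}/\mu(B_0),
\]
and $\mu(B_0)\to\mu(X)$ as $r_0\to\infty$. If $M=0$, then $f=P_{r_0^2}f$ for all $r_0$, and \eqref{kernel} forces $f=0$. Otherwise we fix $r_0$ so large that $N(f)\le CM$.

Apply Lemma~\ref{onestep} to $f$, then to $\tilde f$, and so on, and sum the results. By Lemma~\ref{sweep} the series converge in the norm $\|\cdot\|_{1,r_0}$. We obtain
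\[
f=b+S\sigma,\qquad\sigma=\sum_kv_k\mu_k,\qquad\|b\|_\infty+\sup_k\|v_k\|_\infty+\|\sigma\|_{\Car}\le CM.
\]
To make the measure finite, take a $(1/r_0)$-Lipschitz function $\varphi$ with $\chi_{B_0}\le\varphi\le\chi_{2B_0}$. The measure $\sigma'=\sum_k\varphi v_k\mu_k$ is finite, and $\|\sigma'\|_{\Car}\le CM$. Since $f=\varphi f$,
\[
f(x)-S\sigma'(x)=\varphi(x)b(x)+\sum_k\int_Xh_{\eta^2r_k^2}(x,y)\big(\varphi(x)-\varphi(y)\big)v_k(y)\,d\mu(y).
\]
By \eqref{kernel}, the $k$-th integral has modulus at most $CMr_k/r_0$. So $g=f-S\sigma'$ satisfies $\|g\|_\infty\le CM$.
\end{proof}

\section{Further discussions}

1) Theorem~\ref{Lp}, together with \eqref{moments} and \eqref{GJ}, gives a second formula for the distance:
\[
\dist(f,L^\infty):=\inf_{g\in L^\infty}\|f-g\|_{\BL}\approx\inf_{p\ge1}\frac{\|f\|_{*,p}}p ,
\]
with structural constants. Hu and Zhou \cite[Theorems 1.7 and 1.9]{HZ} have formulas of a similar shape for the Bloch space and for $\BMO$ of the circle, with means over small sets in place of $L^p$ means.

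\smallskip

2) In the proof of Theorem~\ref{Lp}, hypothesis {\bf(H1)} served only to provide the semigroup. That theorem, and with it the right inequality in \eqref{GJ}, holds for every strongly continuous semigroup on $L^2(X)$ that satisfies {\bf(H2)}.

\smallskip

3) The statement of \cite[Theorem 1.1]{CDLSY} mentions only the doubling constants, whereas \cite[Theorem 5.1]{CDLSY}, from which it is derived, also allows dependence on {\bf(H2)}. This dependence is necessary for both $c_1$ and $c_2$. Take $X=\R$, $L=-\kappa^2\Delta$ and $f(x)=\log|x|$. The number $\eps_L(f)$ is finite and positive. It does not depend on $\kappa$, because $e^{\kappa^2t\Delta}f-e^{t\Delta}f$ is bounded uniformly in $t$.

By scaling, $\|f-e^{s^2\Delta}f\|_{L^1(\R)}$ is a finite constant times $s$. Hence $\dist(f,L^\infty)\le\|f\|_{\BL}\to0$ as $\kappa\to0$. On the other hand, the mean of $P_{r^2}f-f$ over $(-r,r)$ is a number $a_\kappa$ independent of $r$, and $a_\kappa\to\infty$ as $\kappa\to\infty$. For bounded $g$, the corresponding mean has the form $\int g(rx)w(x)\,dx$, where $w\in L^1(\R)$ is even and has integral zero. Its average over $1\le r\le R$ with respect to $dr/r$ tends to $0$ as $R\to\infty$, by dominated convergence. Therefore $\dist(f,L^\infty)\ge a_\kappa\to\infty$ as $\kappa\to\infty$.

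\end{document}
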